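\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{A short proof of the $2n-3$ bound for graphs with vertices and edges in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Garc\'ia-Marco and Knauer showed that a graph on $n\geq 2$ vertices has at most $2n-3$ edges if it can be drawn with its vertices in strictly convex position and its edge midpoints in weakly convex position. This applies in particular to graphs of strong convex dimension $2$. We give a short proof, which rests on a supporting line and a shortest arc and needs no induction. We also give brief verifications that the bound is attained and that graphs of strong convex dimension $2$ can be non-planar.
\end{abstract}

\section{Introduction}

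A finite subset of the plane is \emph{weakly convex} if each of its points is on the boundary of its convex hull, and \emph{strictly convex} if each of its points is a corner of that hull. In a \emph{drawing} of a graph, vertices are points, edges are straight segments, and all vertices and edge midpoints are pairwise distinct. We identify a graph with its drawing.

Following~\cite{GK}, let $\mathcal{G}_s^w$ be the class of graphs having a drawing with a strictly convex set of vertices and a weakly convex set of midpoints. Asking both sets to be strictly convex gives the subclass $\mathcal{G}_s^s$ of graphs of \emph{strong convex dimension $2$}. We write $g_s^w(n)$ and $g_s^s(n)$ for the largest number of edges of an $n$-vertex member of the respective class.

\subsubsection*{Previous results and related problems:}
The class $\mathcal{G}_s^s$ goes back to Halman, Onn, and Rothblum~\cite{HOR}, who obtained $g_s^s(n)\leq 5n-8$ and conjectured that its members are planar. Garc\'ia-Marco and Knauer~\cite{GK} refuted the conjecture and proved that nevertheless $g_s^s(n)\leq g_s^w(n)=2n-3$. We know of no other proof of their upper bound.

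Their argument has two parts. Call an edge \emph{exterior} at an endpoint if it is the first or the last edge in the angular order there. By studying which midpoints are visible from a vertex, they show that each edge is exterior at some endpoint, which gives the bound $2n$. Most of the work goes into the second part, where they find three edges that are exterior at both endpoints. For this they remove leaves, run an induction over half-planes, apply it three times, and check that the resulting edges differ.

Up to scaling, midpoints are elements of a Minkowski sum, and much of the related work uses that language. For planar $n$-point sets $A$ and $B$, strictly convex subsets of $A+B$ have $O(n^{4/3})$ points~\cite{EPRS}. If $A$ and $B$ are strictly convex themselves, the right order is $n\log n$, by results of Tiwary~\cite{Tiw} and of Skomra and Thomass\'e~\cite{ST}.

\subsubsection*{Our results:}
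We give a simpler proof of $g_s^w(n)\leq 2n-3$. From~\cite{GK} we keep the idea of listing two exterior edges per vertex and looking for repetitions. Passing from a vertex to its first clockwise neighbor is a device of Perles, see~\cite[Section 2.1]{FJKMV}.

The main change is that we count certain \emph{vertices}, each responsible for one repetition. A shortest-arc argument finds such a vertex on either side of every edge, and disjoint arcs automatically give different vertices. Two steps along first neighbors then finish the count, with no induction and no special treatment of leaves. In the first part, a supporting line takes the place of visibility. The whole proof consists of Lemmas~\ref{lem:list} and~\ref{lem:arc} and the count in Theorem~\ref{thm:upper}, and it uses no outside result.

For completeness we also redraw the extremal and the non-planar examples of~\cite{GK}. The upper bound does not depend on them.

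\section{Graph drawings}

Let $G=(V,E)$ be drawn with $V$ strictly convex, so that $V$ has a clockwise cyclic order. For distinct $u,v\in V$, the \emph{arc} $(u,v]$ is the set of vertices met when going clockwise from $u$ to $v$, with $u$ excluded and $v$ included. For a non-isolated vertex $x$, let $x^+$ be the first neighbor of $x$ met when going clockwise from $x$, and let $x^-$ be the first one met when going counterclockwise.

\subsection{Bounds on numbers of edges}

We show that $g_s^w(n)=2n-3$ for all $n\geq 2$. The midpoints enter the upper bound only through the first lemma, whose conclusion is also the starting point in~\cite{GK}.

\begin{lemma}\label{lem:list}
If the set of midpoints is weakly convex, then every edge is of the form $xx^+$ or $xx^-$.
\end{lemma}
\begin{proof}
Let $xy$ be an edge. By weak convexity, some non-zero linear function $\varphi$ attains its maximum over the midpoints at $\frac12(x+y)$. Name the endpoints so that $\varphi(x)\geq\varphi(y)$. By maximality, $\varphi(x^+)\leq\varphi(y)$ and $\varphi(x^-)\leq\varphi(y)$. Thus the segments $xy$ and $x^+x^-$ lie in opposite closed half-planes bounded by the line $\varphi=\varphi(y)$, so they cannot cross. But if $y\notin\{x^+,x^-\}$, they are the diagonals of the strictly convex quadrilateral $x\,x^+y\,x^-$, and they do cross.
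\end{proof}

Call a non-isolated vertex $y$ \emph{redundant} if $(y^-)^+=y$. In that case the edge $yy^-$ is also of the form $xx^+$, with $x=y^-$.

\begin{lemma}\label{lem:arc}
If $u$ and $v$ are adjacent, then $(u,v]$ contains a redundant vertex.
\end{lemma}
\begin{proof}
Take a shortest arc $(x,y]\subseteq(u,v]$ with $xy\in E$. By minimality, no vertex of this arc other than $y$ is adjacent to $x$ or to $y$. Hence $x^+=y$ and $y^-=x$, so $y$ is redundant.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{GK}}]\label{thm:upper}
A graph in $\mathcal{G}_s^w$ with $n\geq 2$ vertices has at most $2n-3$ edges.
\end{theorem}
\begin{proof}
We may assume that there is an edge and discard all isolated vertices. Let $r$ be the number of redundant vertices and let $F=\{xx^+\mid x\in V\}$. By Lemma~\ref{lem:list}, every edge outside $F$ equals $yy^-$ for a non-redundant vertex $y$. Therefore
\[
|E|\leq |F|+n-r,\qquad\text{where } |F|\leq n.
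\]
By Lemma~\ref{lem:arc} there is a redundant vertex $a$. Put $b=a^+$ and $c=b^+$. As $a$ is a neighbor of $b$, we have $(b,c]\subseteq(b,a]$. So the arcs $(a,b]$ and $(b,c]$ are disjoint, and by Lemma~\ref{lem:arc} each contains a redundant vertex.

If $c\neq a$, then $a$ lies in neither arc, and $r\geq3$. If $c=a$, then $aa^+$ and $bb^+$ are the same edge, so $|F|\leq n-1$, while $r\geq2$. Either way, $|E|\leq 2n-3$.
\end{proof}

To attain the bound we put the midpoints on two parallel lines, as in~\cite{GK}. Taking the vertices on a parabola keeps the verification short.

\begin{theorem}[{\cite[Theorem 3]{GK}}]\label{thm:lower}
We have $g_s^w(n)\geq 2n-3$ for every $n\geq2$.
\end{theorem}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. Take the $2k$ points of the parabola $\{(t,t^2)\mid t\in\mathbb{R}\}$ at heights $1,\ldots,k$, and add the origin if $n$ is odd. This set is strictly convex. Join two points whenever their heights sum to $k$ or $k+1$. The midpoints lie on two horizontal lines, so they form a weakly convex set. Since $s+t$ and $s^2+t^2$ determine $\{s,t\}$, all midpoints and vertices are distinct.

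Exactly $2k-1$ ordered pairs in $\{1,\ldots,k\}^2$ have sum $k$ or $k+1$, and one of them has equal entries. That pair gives one edge, and the others form $k-1$ unordered pairs giving four edges each. The origin, if present, has degree two. In total there are $4k-3$ edges if $n=2k$, and $4k-1$ if $n=2k+1$.
\end{proof}

\subsection{Non-planar members of $\mathcal{G}_s^s$}

The following graphs, and the idea of adding vertices over every second side of a regular polygon, are from~\cite{GK}. We observe that all midpoints can be put on one circle.

\begin{definition}
For $k\geq3$, the graph $H_k$ is the union of a cycle $v_0v_1\cdots v_{2k-1}$ and the paths $v_{2i}u_iv_{2i+3}$ for $0\leq i<k$. Here the $u_i$ are new vertices, and the indices of the $v_j$ are taken modulo $2k$.
\end{definition}

\begin{theorem}[{see \cite[Theorem 5]{GK}}]
For odd $k\geq3$, the graph $H_k$ is non-planar and belongs to $\mathcal{G}_s^s$.
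\end{theorem}
\begin{proof}
Cyclically consecutive paths are disjoint and have interlacing ends on the cycle. In a plane embedding the $k$ paths would thus alternate between the two sides of the cycle, which is impossible for odd $k$.

Draw the cycle as a regular $2k$-gon centered at the origin. The midpoints of its sides lie on its incircle $C$. Let $q$ be the intersection of the lines $v_0v_1$ and $v_2v_3$, and let $p$ be the midpoint of the short arc of the circumcircle between $v_1$ and $v_2$. The chord $v_0p$ is longer than a side, so its midpoint is inside $C$. The midpoint of $v_0q$ lies on a tangent of $C$ and is not the point of tangency, so it is outside $C$. Hence we can place $u_0$ strictly between $p$ and $q$ so that the midpoint of $v_0u_0$ is on $C$. By symmetry, so is the midpoint of $v_3u_0$. Place the other $u_i$ by rotation.

Since $u_0$ is interior to the triangle $v_1qv_2$, and only every second side receives a new vertex, the vertex set is strictly convex. All midpoints are on $C$, so it remains to see that they are distinct. Seen from the origin, the midpoints of the sides are $\pi/k$ apart, and $u_i$ is in the direction of the midpoint of $v_{2i+1}v_{2i+2}$. Since $|u_i|>|v_{2i}|$, the midpoints of the two edges at $u_i$ deviate from this direction, to opposite sides, by a positive angle smaller than $3\pi/(4k)$. Thus each of the $2k$ open arcs of $C$ between consecutive side midpoints receives exactly one new midpoint.
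\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{thm:upper} gives a little more. By Lemma~\ref{lem:arc}, cutting the cyclic order just before each redundant vertex splits $V$ into $r$ independent sets. Hence $|E|\leq 2n-\chi(G)$ for every $G\in\mathcal{G}_s^w$, where $\chi$ is the chromatic number. For non-bipartite graphs this alone accounts for the constant $3$.

Our argument makes no use of strict convexity of the midpoints. It therefore does not narrow the gap $\lfloor\frac32(n-1)\rfloor\leq g_s^s(n)\leq 2n-3$ left in~\cite{GK}.

\end{document}
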